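\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Minimal ranks of comparison maps of Koszul complexes]{Comparison maps of Koszul complexes, their minimal ranks and the toral rank conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
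A classical approach to the Halperin-Carlsson conjecture estimates the rank of a chain map from the Koszul complex on $t_1^{m+1},\dots,t_r^{m+1}$ to the Koszul complex on $t_1,\dots,t_r$ which lifts the projection. Puppe and Amann obtained linear lower bounds for this rank, whereas multiplicative maps have rank $2^r$. This paper determines the minimal rank over an infinite field, for every $r\ge2$ and all large $m$. It equals $2r$ for arbitrary maps, $4r-4$ for the degree-preserving maps used for torus actions, and $r^2-r+2$ for maps preserving the word length. Thus Puppe's bound $2r$ is sharp, Amann's bound $2(r+\lfloor r/3\rfloor)$ improves to the optimal $4r-4$, and rank estimates valid for all such degree-preserving maps cannot give a superlinear bound in the toral rank conjecture.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper solves the minimal rank problem for the comparison maps of Koszul complexes that arise in the study of free torus actions.

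\subsection{Background and motivation}

The toral rank conjecture of Halperin~\cite{Hal} predicts that a finite complex $X$ with an almost free action of the torus $(S^1)^r$ satisfies $\dim H^*(X;\QQ)\ge 2^r$. Carlsson~\cite{Car} proposed the analogue for elementary abelian groups. Both conjectures lead to questions on the rank of a free differential module with homology of finite length over $R=k[t_1,\dots,t_r]$, see~\cite{AP93,ABI}. Walker~\cite{Wal} proved the bound $2^r$ for free resolutions in characteristic different from $2$, and Iyengar and Walker~\cite{IW} showed that in these characteristics it fails for general complexes. In characteristic $2$, VandeBogert~\cite{Van} recently proved it for all differential modules with a finite free flag, which settles Carlsson's conjecture at the prime $2$. The rational conjecture is not decided by these results.

The classical general estimates are due to Allday and Puppe~\cite{AP86,AP93}. Puppe~\cite{Pup} derived them from a problem about Koszul complexes alone. Let $K(m)$ be the Koszul complex on $t_1^{m+1},\dots,t_r^{m+1}$. The minimal Hirsch-Brown model $M$ of an almost free action on $X$ is a free $R$-module of rank $\dim H^*(X;\QQ)$, and for large $m$ there are chain maps
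\begin{equation}\label{eq:factor}
K(m)\xrightarrow{\ \alpha\ } M\xrightarrow{\ \beta\ } K(0)
\end{equation}
whose composition $\gamma$ lifts the projection $R/(t_1^{m+1},\dots,t_r^{m+1})\to k$. We call any chain map lifting this projection a {\bf comparison map}. A lower bound for the rank of all comparison maps, independent of $m$, is then a lower bound for $\dim H^*(X;\QQ)$. This raises the problem of finding the best such bound.

A multiplicative comparison map has rank $2^r$, by an argument going back to Buchsbaum and Eisenbud~\cite{BE}. For arbitrary comparison maps Puppe proved $\rk\gamma\ge 2r$ \cite[Lemma~2.1]{Pup}. He reported an example of Fuchs with $r=4$ and $\rk\gamma<16$, gave an example with $r=3$ and $\rk\gamma=6$, and expressed doubt that the method would give better estimates without substantial further work \cite[Example~2.2, Remark~4.5]{Pup}. His example is incompatible with the grading $\deg t_i=2$ of a torus action. For maps preserving this grading he obtained $\rk\gamma\ge2(r+1)$ when $r\ge3$, and Amann~\cite{Am} improved this to
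\[
\rk\gamma\ge 2(r+\lfloor r/3\rfloor).
\]
These results leave open even whether the minimal rank grows linearly or exponentially with $r$.

\subsection{Approach of the paper}

We treat all the gradings together. Fix $\ell\ge1$ and consider comparison maps which preserve the word length of the exterior algebra modulo $\ell$. They include the maps that preserve degrees when $\deg t_i=\ell$. Our main result (Theorem~\ref{thm:main}) is that, over an infinite field and for all large $m$, the minimal rank in either class is
\begin{equation}\label{eq:rho}
\rho(r,\ell):=2+2\sum_{q=1}^{\min(\ell,r)}(r-q).
\end{equation}
For $r\ge2$, the three cases of main interest are as follows.
\begin{center}
\medskip
\begin{tabular}{l|c|c}
comparison maps & $\ell$ & minimal rank\\ \hline
arbitrary, or degree-preserving with $\deg t_i=1$ & $1$ & $2r$\\
degree-preserving with $\deg t_i=2$ & $2$ & $4r-4$\\
preserving the word length & $>r$ & $r^2-r+2$
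\end{tabular}
\medskip
\end{center}

For the lower bound, we attach a local cohomology class to the module $B_q$ of Koszul boundaries of word length $q$. A comparison map yields a submodule of $B_q$ to which this class lifts, and we show that every such submodule has rank at least $r-q$. As in the proof of the syzygy theorem by Evans and Griffith~\cite{EG}, the rank is detected by the height of an ideal of values of a linear form. The height is controlled by the big Cohen-Macaulay algebras of Hochster and Huneke~\cite{HH}.

For the upper bound, we first construct a subcomplex which is to contain the image of the map. Any $R$-linear map $\xi$ from $K(0)$ to a free module defines a subcomplex
\[
P=\{x\in K(0)\mid \xi(x)=0,\ \xi(dx)=0\}.
\]
Taking $\xi$ general lowers the rank while keeping the support of the homology small. This adapts the reduction of rank by general elements which Bruns~\cite{Bru} used for syzygy modules. We then construct a chain map $K(m)\to P$ one word length at a time. The obstructions lie in local cohomology modules which vanish for reasons of dimension, and the rank allowed by this construction is exactly $\rho(r,\ell)$.

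The subcomplexes $P$ are not free in general. So our examples do not decide the toral rank conjecture. They show that a superlinear estimate for all $X$ has to use more about the factorization~\eqref{eq:factor} than the fact that $\beta\alpha$ is a degree-preserving comparison map.

\subsection{Outline of the paper}

Section~\ref{sec:maps} fixes the notation for Koszul complexes and comparison maps, and gives an explicit map of rank $12$ in four variables (Example~\ref{ex:twelve}).

In Section~\ref{sec:lower}, we bound the rank of a submodule carrying the canonical class (Proposition~\ref{pro:carry}) and deduce that $\rk\gamma\ge\rho(r,\ell)$ over any field (Theorem~\ref{thm:lower}).

In Section~\ref{sec:upper}, we construct comparison maps attaining this bound (Theorem~\ref{thm:main}) and read off the three cases above (Corollary~\ref{cor:three}).

In Section~\ref{sec:app}, we record what the lower bound gives for finite free complexes and for torus actions.

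\medskip
\noindent
{\bf Notation.} Throughout, $k$ is a field, $r\ge1$, $R=k[t_1,\dots,t_r]$, $\m=(t_1,\dots,t_r)$, and $Q$ is the fraction field of $R$. For an $R$-module $M$ we write $M_Q=M\otimes_RQ$ and $\rk M=\dim_QM_Q$. The rank of a map is the rank of its image. The dimension of a finitely generated $R$-module is the Krull dimension of its support.

\section{Comparison maps of Koszul complexes}\label{sec:maps}

In this section, we recall the facts on local cohomology that will be used, and then introduce the classes of maps whose ranks we study.

\subsection{Koszul complexes and local cohomology}

For $m\ge0$, the {\bf Koszul complex} $K(m)$ is the exterior algebra over $R$ on generators $s_1,\dots,s_r$, with the $R$-linear antiderivation $d$ given by $ds_i=t_i^{m+1}$. Its standard basis is denoted by $s_J$, for $J\subseteq\{1,\dots,r\}$. Let $K_q(m)$ be the part of word length $q$ and put $B_q(m)=dK_{q+1}(m)$. For $m=0$ we write $K$, $K_q$, $B_q$ and $e_J$ in place of $K(0)$, $K_q(0)$, $B_q(0)$ and $s_J$.

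The complex $K(m)$ is a free resolution of $R/B_0(m)$, and it is split exact after localization at any prime other than $\m$. Hence its module of cycles is
\[
Z(m)=R\oplus\bigoplus_{q=1}^{r-1}B_q(m),\qquad\text{with}\quad \rk B_q(m)=\binom{r-1}{q}.
\]
For $m'\ge m$, there is the chain map
\[
\iota:K(m')\longrightarrow K(m),\qquad \iota(s_J)=\Big(\prod_{i\in J}t_i^{m'-m}\Big)s_J.
\]
The local cohomology of an $R$-module $M$ is the direct limit along these maps:
\begin{equation}\label{eq:colim}
H^q_\m(M)=\varinjlim_m H^q\big(\Hom_R(K(m),M)\big).
\end{equation}
We have $H^q_\m(R)=0$ for $q<r$, and $H^q_\m(M)=0$ for $q>\dim M$ when $M$ is finitely generated. See \cite[Section~3.5]{BH}.

\subsection{Periodic and homogeneous comparison maps}

\begin{defi}{\rm(\cite{Pup})}
A {\bf comparison map} is an $R$-linear map $\gamma:K(m)\to K$ such that $\gamma d=d\gamma$ and the induced map in homology is the projection $R/B_0(m)\to k$.
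\end{defi}

The second condition says that the component of $\gamma(1)$ in $K_0=R$ is congruent to $1$ modulo $\m$. No compatibility with the word length is required.

Fix an integer $\ell\ge1$. For $j\in\ZZ$, set
\[
K_{[j]}(m)=\bigoplus_{q\equiv j\ (\mathrm{mod}\ \ell)}K_q(m),\qquad K_{[j]}=K_{[j]}(0).
\]
The {\bf $\ell$-grading} of $K(m)$ is given by $\deg t_i=\ell$ and $\deg s_i=\ell(m+1)-1$. In this grading $d$ has degree $1$ and $\iota$ has degree $0$.

\begin{defi}
A comparison map $\gamma$ is {\bf $\ell$-periodic} if $\gamma(K_{[j]}(m))\subseteq K_{[j]}$ for all $j$. It is {\bf $\ell$-homogeneous} if it has degree $0$ for the $\ell$-gradings.
\end{defi}

\begin{rmk}\label{rk:cases}
The module $K_{[j]}(m)$ is the sum of the homogeneous parts whose degree is congruent to $-j$ modulo $\ell$. Thus $\ell$-homogeneous maps are $\ell$-periodic. Every comparison map is $1$-periodic, and for $\ell>r$ the $\ell$-periodic maps are those preserving the word length. The gradings with $\ell=1$ and $\ell=2$ are the ones used in~\cite{Am,Pup} for actions of $(\ZZ/2)^r$ and $(S^1)^r$ respectively.
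\end{rmk}

The next example shows the mechanism of Section~\ref{sec:upper} in a case that can be checked by hand.

\begin{ex}\label{ex:twelve}
Let $r=4$, $m=2$ and $\ell=2$. Define an $R$-linear map $h:K(2)\to K$ of degree $-1$ by
\begin{align*}
h(s_1)&=-e_{1234}, & h(s_{12})&=-t_1t_2^2\,e_{134},\\
h(s_{34})&=-t_3t_4^2\,e_{123}, & h(s_{234})&=t_1t_2^2t_3t_4^2\,e_{13},
\end{align*}
and by zero on the other basis elements. Then $\gamma=\iota+dh+hd$ is a $2$-homogeneous comparison map. With $e_J^*$ denoting the dual basis, put
\[
\xi_1=e_1^*+t_1e_{234}^*,\qquad \xi_2=e_{12}^*+e_{34}^*.
\]
Both forms vanish on the image of $h$, and
\[
\xi_1(de_{1234})=t_1^2,\quad \xi_1(de_{13})=-t_3,\quad \xi_2(de_{134})=t_1,\quad \xi_2(de_{123})=t_3.
\]
It follows that $\xi_i\iota+\xi_idh=0$, so that $\xi_i\gamma=0$ and $\xi_id\gamma=\xi_i\gamma d=0$ for $i=1,2$. The four forms $\xi_1,\xi_2,\xi_1d,\xi_2d$ are linearly independent over $Q$. Hence $\rk\gamma\le12$, and equality holds by Theorem~\ref{thm:lower} below.
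\end{ex}

\section{Lower bounds for the rank}\label{sec:lower}

In this section, we define the canonical classes of a Koszul complex and show that they cannot be lifted to submodules of small rank. We then apply this to the images of comparison maps.

\subsection{Submodules carrying the canonical class}

Consider the exact sequences
\begin{gather*}
0\longrightarrow B_0(m)\longrightarrow R\longrightarrow R/B_0(m)\longrightarrow0,\\
0\longrightarrow B_q(m)\longrightarrow K_q(m)\xrightarrow{\ d\ } B_{q-1}(m)\longrightarrow0,\qquad q\ge1.
\end{gather*}
We denote all connecting maps in local cohomology by $\partial$.

\begin{defi}
The {\bf canonical classes} $u_q(m)\in H^{q+1}_\m(B_q(m))$ are defined by
\[
u_0(m)=\partial(1),\qquad u_q(m)=\partial u_{q-1}(m),
\]
where $1\in R/B_0(m)=H^0_\m(R/B_0(m))$. We write $u_q=u_q(0)$. A submodule $N\subseteq B_q$ {\bf carries the canonical class} if $u_q$ lies in the image of $H^{q+1}_\m(N)\to H^{q+1}_\m(B_q)$.
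\end{defi}

Since $H^q_\m(R)=0$ for $q<r$, the connecting maps which define $u_0,\dots,u_{r-1}$ are injective. Therefore
\begin{equation}\label{eq:nonzero}
u_q\ne0,\qquad 0\le q\le r-1.
\end{equation}

Recall that an algebra $B$ over a Noetherian local ring $(A,\mathfrak n)$ is a {\bf balanced big Cohen-Macaulay algebra} if $\mathfrak nB\ne B$ and every system of parameters of $A$ is a regular sequence on $B$.

\begin{thm}\label{thm:HH}{\rm(\cite{HH}; see also \cite{And})}
Let $A\to A'$ be a local homomorphism of complete Noetherian local domains containing a field. Then there are balanced big Cohen-Macaulay algebras $B$ over $A$ and $B'$ over $A'$, and a ring homomorphism $B\to B'$, such that the two compositions $A\to B\to B'$ and $A\to A'\to B'$ agree.
\end{thm}

We use it through the following vanishing statement, whose proof is a standard application of Theorem~\ref{thm:HH}.

\begin{lem}\label{lem:vanish}
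Let $1\le q\le r-1$ and $\fa=(t_1,\dots,t_{r-q})$. If $\fp$ is a prime ideal strictly contained in $\fa$, then the natural map $H^q_\m(R/\fp)\to H^q_\m(R/\fa)$ is zero.
\end{lem}

\begin{proof}
Write $R/\fa=k[y_1,\dots,y_q]$ and let $A'=k[[y_1,\dots,y_q]]$. Then $H^q_\m(R/\fa)=H^q_\m(A')$. The $\m$-adic completion of the affine domain $R/\fp$ is equidimensional \cite[Theorem~31.7]{Mat}, of dimension $\dim R/\fp>q$. The kernel of its map to $A'$ is prime, and so contains a minimal prime. Dividing by this minimal prime, we get a factorization $R/\fp\to A\to A'$ in which $A$ is a complete local domain with $\dim A>q$.

Choose $B\to B'$ as in Theorem~\ref{thm:HH}. A system of parameters of $A$ is a regular sequence on $B$ of length greater than $q$, so $H^q_\m(B)=0$. Hence the composition
\[
H^q_\m(R/\fp)\longrightarrow H^q_\m(A')\longrightarrow H^q_\m(B')
\]
is zero, and it remains to show that the second map is injective. This map is
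\[
\varinjlim_n A'/(y_1^n,\dots,y_q^n)\longrightarrow\varinjlim_n B'/(y_1^n,\dots,y_q^n)B',
\]
where the transition maps are multiplication by $y_1\cdots y_q$. They are injective in both systems, since $y_1,\dots,y_q$ is a regular sequence on $A'$ and on $B'$. Every nonzero submodule of the source contains the class of $1\in A'/(y_1,\dots,y_q)$, which generates the socle. The image of this class is nonzero because $B'/(y_1,\dots,y_q)B'\ne0$. Thus the kernel is zero.
\end{proof}

\begin{pro}\label{pro:carry}
Let $1\le q\le r-1$. If a submodule $N\subseteq B_q$ carries the canonical class, then $\rk N\ge r-q$.
\end{pro}

\begin{proof}
Extending the field changes neither the hypothesis nor the rank, so we assume that $k$ is infinite. Choose $0\ne f\in R$ such that $N_f$ is free, and a point $0\ne a\in k^r$ with $f(a)\ne0$. The complex $K$ is $R\otimes\Lambda V$, where $V\subset R$ is the space of linear forms and $d$ is induced by this inclusion. So $K$, $B_q$ and $u_q$ do not depend on the basis of $V$. Changing this basis, we may assume that $t_1,\dots,t_{r-q}$ vanish at $a$. Put $\fa=(t_1,\dots,t_{r-q})$. Then $f\notin\fa$, and therefore $N_\fa$ is a free $R_\fa$-module of rank $\rk N$.

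Let $J=\{r-q+1,\dots,r\}$ and $S=R/\fa$. Let $\bar K$ be the Koszul complex over $S$ on the variables $t_i$ with $i\in J$, and denote its boundaries and canonical classes by $\bar B_i$ and $\bar u_i$. Sending $t_i$ and $e_i$ to zero for $i\notin J$ gives a chain map $p:K\to\bar K$ which induces the identity of $k$. By naturality and by \eqref{eq:nonzero} applied to $S$, we have
\[
p_*u_{q-1}=\bar u_{q-1}\ne0\quad\text{in } H^q_\m(\bar B_{q-1}).
\]
The $S$-module $\bar B_{q-1}$ is free on $de_J$. We identify it with $S$, and write $v\in H^q_\m(S)$ for the nonzero class corresponding to $\bar u_{q-1}$.

Let $\sigma=e_J^*:K_q\to R$. For $x\in K_q$ we have $p(dx)=d\,p(x)=\sigma(x)\,de_J$. So there is a commutative diagram with exact rows
\[
\begin{CD}
0@>>>B_q@>>>K_q@>d>>B_{q-1}@>>>0\\
@.@VV\sigma V@VV\sigma V@VVpV@.\\
0@>>>\fa@>>>R@>>>S@>>>0,
\end{CD}
\]
which gives
\begin{equation}\label{eq:sigma}
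\sigma_*u_q=\partial v\quad\text{in }H^{q+1}_\m(\fa).
\end{equation}

We claim that $\fa$ is a minimal prime of the ideal $\sigma(N)$. Let $\fp$ be a prime with $\sigma(N)\subseteq\fp\subseteq\fa$. Since $N$ carries the canonical class, \eqref{eq:sigma} shows that $\partial v$ is the image of some $w\in H^{q+1}_\m(\fp)$. The image of $w$ in $H^{q+1}_\m(R)$ equals that of $\partial v$, which is zero. Hence $w=\partial w'$ for some $w'\in H^q_\m(R/\fp)$. The map $\partial:H^q_\m(S)\to H^{q+1}_\m(\fa)$ is injective because $q<r$. It follows that $w'$ maps to $v\ne0$ in $H^q_\m(S)$. By Lemma~\ref{lem:vanish}, we get $\fp=\fa$, as claimed.

The ideal $\sigma(N)R_\fa$ is generated by $\rk N$ elements, since $N_\fa$ is free. By the claim and Krull's height theorem, $r-q=\operatorname{ht}\fa\le\rk N$.
\end{proof}

\subsection{The rank of a periodic comparison map}

Let $\pi_q:K\to K_q$ be the projection. For a comparison map $\gamma$, we denote by $\gamma_q:K_q(m)\to K_q$ the restriction of $\pi_q\gamma$.

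\begin{cor}\label{cor:diag}
For every comparison map $\gamma$ and $1\le q\le r$, we have $\rk\gamma_q(B_q(m))\ge r-q$.
\end{cor}

\begin{proof}
There is nothing to prove for $q=r$. From $\pi_{q-1}d=d\pi_q$ we obtain $d\gamma_q=\gamma_{q-1}d$. Thus the $\gamma_q$ form a map of resolutions lifting the projection $R/B_0(m)\to k$. By naturality of the connecting maps, $\gamma_q$ sends $u_q(m)$ to $u_q$. So $\gamma_q(B_q(m))$ carries the canonical class, and Proposition~\ref{pro:carry} applies.
\end{proof}

\begin{thm}\label{thm:lower}
Over any field and for any $m\ge0$, every $\ell$-periodic comparison map $\gamma:K(m)\to K$ satisfies $\rk\gamma\ge\rho(r,\ell)$, where $\rho(r,\ell)$ is given by \eqref{eq:rho}.
\end{thm}

\begin{proof}
We first reduce to the case $\gamma(1)\in R$. Write $\gamma(1)=c+n$, where $c\in1+\m$ and $n\in K_{[0]}$ is a cycle whose components have positive word length. Then $n^{r+1}=0$, and the cycle
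\[
c'=\sum_{i=0}^rc^{\,r-i}(-n)^i\in K_{[0]}
\]
satisfies $(c+n)c'=c^{\,r+1}$. Right multiplication by a cycle commutes with $d$. Hence $x\mapsto\gamma(x)c'$ is an $\ell$-periodic comparison map which sends $1$ into $R$, and its rank is at most $\rk\gamma$. So we assume $\gamma(1)\in 1+\m$.

Put $Y=\gamma(Z(m))_Q$. Since $K(m)_Q$ is exact, $d$ maps $\gamma(K(m))_Q$ onto $Y$. It also vanishes on the subspace $Y$. Therefore
\begin{equation}\label{eq:double}
\rk\gamma\ge2\dim_QY.
\end{equation}
By periodicity, $Y$ is the direct sum of the subspaces $Y_{[j]}=Y\cap (K_{[j]})_Q$ for $j\in\ZZ/\ell$. For $1\le q\le\min(\ell,r)$, the space $\pi_q(Y_{[q]})$ contains $\gamma_q(B_q(m))_Q$, so it has dimension at least $r-q$ by Corollary~\ref{cor:diag}. These values of $q$ are distinct modulo $\ell$. Moreover, $Y_{[0]}$ contains the line $Q\cdot1$, which is killed by $\pi_q$ for every $q\ge1$. Thus
\[
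\dim_QY\ge1+\sum_{q=1}^{\min(\ell,r)}(r-q),
\]
and the theorem follows from \eqref{eq:double}.
\end{proof}

\section{Comparison maps of minimal rank}\label{sec:upper}

In this section, we first give a criterion for a cycle to extend to a chain map from some $K(m)$. We then construct a subcomplex of $K$ of rank $\rho(r,\ell)$ which satisfies the criterion.

\subsection{Extension of cycles}

An {\bf $\ell$-periodic differential module} is an $R$-module $P=\bigoplus_{j\in\ZZ/\ell}P_{[j]}$ with an $R$-linear map $d$ such that $d^2=0$ and $dP_{[j]}\subseteq P_{[j-1]}$. Its homology modules are denoted by $H_{[j]}(P)$. The following lemma extends \cite[Proposition~4.1]{Pup} to homology which need not have finite length.

\begin{lem}\label{lem:extend}
Let $P$ be a finitely generated $\ell$-periodic differential module such that
\begin{equation}\label{eq:small}
\Supp H_{[0]}(P)\subseteq\{\m\},\qquad \dim H_{[j]}(P)\le j\quad\text{for }1\le j\le\ell-1.
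\end{equation}
Let $z\in P_{[0]}$ be a cycle. Then for all large $m$ there is an $R$-linear chain map $\alpha:K(m)\to P$ with $\alpha(1)=z$ and $\alpha(K_q(m))\subseteq P_{[q]}$ for all $q$.
\end{lem}

\begin{proof}
We show by induction on $q\ge1$ that, for some $m$, there are $R$-linear maps $\alpha_i:K_i(m)\to P_{[i]}$, $0\le i\le q$, satisfying
\begin{equation}\label{eq:partial}
\alpha_0(1)=z,\qquad d\alpha_i=\alpha_{i-1}d\quad\text{for }1\le i\le q.
\end{equation}
The case $q=r$ gives the lemma for one value of $m$, and composing with $\iota$ gives it for all larger values.

For $q=1$, choose $m$ such that all $t_i^{m+1}$ annihilate $H_{[0]}(P)$. Then $t_i^{m+1}z=dx_i$ with $x_i\in P_{[1]}$, and we put $\alpha_1(s_i)=x_i$.

Let $q\ge2$ and suppose that $\alpha_0,\dots,\alpha_{q-1}$ are given. Since $d\alpha_{q-1}d=\alpha_{q-2}d^2=0$, the map $\alpha_{q-1}d$ takes values in the cycles. It induces a map
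\[
o:K_q(m)\longrightarrow H:=H_{[q-1]}(P)
\]
with $o\,d=0$, that is, a $q$-cocycle of $\Hom_R(K(m),H)$. By \eqref{eq:small} we have $\dim H\le q-1$, so $H^q_\m(H)=0$. By \eqref{eq:colim}, there are $m'\ge m$ and an $R$-linear map $b:K_{q-1}(m')\to H$ with $o\,\iota=b\,d$. As $K_{q-1}(m')$ is free, $b$ lifts to a map $\tilde b$ into the cycles of $P_{[q-1]}$. On $K(m')$ define
\[
\alpha_i'=\alpha_i\iota\quad\text{for }i\le q-2,\qquad \alpha'_{q-1}=\alpha_{q-1}\iota-\tilde b.
\]
Since $q\ge2$ and $d\tilde b=0$, these maps satisfy \eqref{eq:partial} for $i\le q-1$. The map $K_q(m')\to H$ induced by $\alpha'_{q-1}d$ is $o\,\iota-b\,d=0$. Thus $\alpha'_{q-1}d$ takes values in $dP_{[q]}$. Since $K_q(m')$ is free, there is $\alpha_q':K_q(m')\to P_{[q]}$ with $d\alpha'_q=\alpha'_{q-1}d$.
\end{proof}

\subsection{Subcomplexes of small rank}

In this subsection, $k$ is infinite and $K$ carries the $\ell$-grading. For $1\le j\le\ell$, set
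\[
E_j=\bigoplus_{q\ge1,\ q\equiv j\ (\mathrm{mod}\ \ell)}K_q,\qquad
W_j=\bigoplus_{q\ge1,\ q\equiv j\ (\mathrm{mod}\ \ell)}B_q.
\]
Then $K=R\oplus E_1\oplus\cdots\oplus E_\ell$, and $W_j$ is the module of cycles in $E_j$. We have $K_{[j]}=E_j$ for $1\le j<\ell$ and $K_{[0]}=R\oplus E_\ell$. If $j\ge r$ then $W_j=0$, while
\[
\rk W_j\ge\binom{r-1}{j}\ge r-j\qquad\text{if } j\le r-1.
\]

\begin{lem}\label{lem:general}
Let $1\le j\le\min(\ell,r-1)$. There are a graded free module $G_j$ of rank $\rk W_j-(r-j)$ and an $R$-linear map $\xi_j:E_j\to G_j$ of degree $0$ such that $C_j:=G_j/\xi_j(W_j)$ has dimension at most $j-1$.
\end{lem}

\begin{proof}
Put $w=\rk W_j$ and $g=w-(r-j)$. If $g=0$, take $G_j=0$. Assume that $g\ge1$. The basis elements $e_J$ of $E_j$ have degrees which are congruent modulo $\ell$. Let $\delta$ be the least of them, and let $G_j$ be free on $g$ generators of degree $\delta$. The maps $E_j\to G_j$ of degree $0$ are the matrices whose column at $e_J$ consists of forms of ordinary degree $(\deg e_J-\delta)/\ell\ge0$. They are the $k$-points of an affine space $\mathcal A$.

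We count dimensions over an algebraic closure $\bar k$. Let $0\ne x\in\bar k^r$. Since $K$ is split exact at $x$, the fiber $W_j(x)$ is a $w$-dimensional subspace of $E_j(x)$. Forms of any fixed degree take all values at $x$. Hence the linear map
\[
\mathcal A(\bar k)\longrightarrow\Hom_{\bar k}\big(W_j(x),\bar k^{\,g}\big),\qquad \xi\longmapsto\xi(x)|_{W_j(x)},
\]
is surjective. In its target, the maps of rank less than $g$ form a closed subset of codimension $w-g+1=r-j+1$. Therefore the closed subset
\[
\Sigma=\big\{(\xi,x)\ \big|\ \xi(x)|_{W_j(x)}\text{ is not surjective}\big\}\subseteq\mathcal A(\bar k)\times(\bar k^r\setminus\{0\})
\]
has dimension at most $\dim\mathcal A+r-(r-j+1)=\dim\mathcal A+j-1$. So for $\xi$ in a nonempty open subset of $\mathcal A(\bar k)$, the fiber of $\Sigma$ over $\xi$ is empty or has dimension at most $j-1$. As $k$ is infinite, this open subset contains a $k$-point $\xi_j$. By Nakayama's lemma, the fiber over $\xi_j$ is the set of nonzero $\bar k$-points of $\Supp C_j$.
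\end{proof}

\begin{pro}\label{pro:sub}
There is a graded $R$-submodule $P\subseteq K$ with $1\in P$ and $dP\subseteq P$ which has rank $\rho(r,\ell)$ and satisfies \eqref{eq:small}.
\end{pro}

\begin{proof}
Choose $\xi_j$ as in Lemma~\ref{lem:general} for $j\le\min(\ell,r-1)$. For $r\le j\le\ell$, put $G_j=C_j=0$ and $\xi_j=0$. Let $\xi:K\to G_1\oplus\cdots\oplus G_\ell$ be the map which is zero on $K_0=R$ and equals $\xi_j$ on $E_j$. Define
\[
P=\{x\in K\mid\xi(x)=0,\ \xi(dx)=0\}.
\]
This is a graded submodule which contains $1$ and is stable under $d$. Being graded, it is the direct sum of the modules $P_{[j]}=P\cap K_{[j]}$.

We claim that
\begin{equation}\label{eq:supp}
\Supp H_{[j-1]}(P)\subseteq\{\m\}\cup\Supp C_j,\qquad 1\le j\le\ell.
\end{equation}
Let $\fq$ be a prime outside the right-hand side, and let $z\in (P_{[j-1]})_\fq$ be a cycle. Since $K_\fq$ is exact, $z=dx$ with $x\in(K_{[j]})_\fq$. Then $\xi(x)\in(G_j)_\fq$. As $(C_j)_\fq=0$, there is $y\in(W_j)_\fq$ with $\xi(y)=\xi(x)$. Now
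\[
d(x-y)=z,\qquad \xi(x-y)=0,\qquad \xi(d(x-y))=\xi(z)=0.
\]
Thus $x-y\in P_\fq$ and $z$ is a boundary in $P_\fq$, which proves \eqref{eq:supp}. We have $\dim C_j\le j-1$, and the graded module $C_1$ is consequently supported in $\{\m\}$. So \eqref{eq:supp} implies \eqref{eq:small}.

Each $C_j$ is zero or has dimension at most $r-2$, and so is a torsion module. By \eqref{eq:supp}, $P_Q$ is exact. Hence $\rk P$ is twice the rank of the module of cycles of $P$, which is
\[
R\oplus\bigoplus_{j=1}^{\ell}\ker(\xi_j|_{W_j}).
\]
The $j$-th kernel has rank $\rk W_j-\rk G_j$, which equals $r-j$ for $j\le r-1$ and $0$ otherwise. Therefore $\rk P=\rho(r,\ell)$.
\end{proof}

\subsection{The minimal rank}

We can now put the two bounds together.

\begin{thm}\label{thm:main}
Let $k$ be an infinite field and let $r,\ell\ge1$. For all sufficiently large $m$, the minimal rank of an $\ell$-periodic comparison map $K(m)\to K(0)$ is
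\[
\rho(r,\ell)=2+2\sum_{q=1}^{\min(\ell,r)}(r-q).
\]
The minimum is attained by an $\ell$-homogeneous map $\gamma$ with $\gamma(1)=1$.
\end{thm}

\begin{proof}
Let $P$ be as in Proposition~\ref{pro:sub}. By Lemma~\ref{lem:extend}, for all large $m$ there is a chain map $\alpha:K(m)\to P$ with $\alpha(1)=1$. Since $K(m)$ is finitely generated and $P$ is graded, $\alpha$ is a finite sum of homogeneous $R$-linear maps $K(m)\to P$. Each of them commutes with $d$, because $d$ is homogeneous. Let $\gamma$ be the one of degree $0$. Then $\gamma(1)=1$, so $\gamma$ is an $\ell$-homogeneous comparison map, and $\rk\gamma\le\rk P=\rho(r,\ell)$. Theorem~\ref{thm:lower} gives the opposite inequality for every $\ell$-periodic comparison map.
\end{proof}

By Remark~\ref{rk:cases}, the choices $\ell=1$, $\ell=2$ and $\ell=r+1$ give the following corollary.

\begin{cor}\label{cor:three}
Let $k$ be infinite, let $r\ge2$ and let $m$ be sufficiently large.
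\begin{itemize}
\item[\rm(i)] The minimal rank of a comparison map is $2r$. It is attained by a map preserving the grading with $\deg t_i=1$.
\item[\rm(ii)] The minimal rank of a comparison map preserving the grading with $\deg t_i=2$ is $4r-4$.
\item[\rm(iii)] The minimal rank of a comparison map preserving the word length is $r^2-r+2$.
\end{itemize}
\end{cor}

\begin{rmk}
Over a finite field, the theorem applied to the algebraic closure gives maps of rank $\rho(r,\ell)$ over a finite extension. Some restriction on $m$ is necessary. For $m=0$, a comparison map is homotopic to the identity, hence congruent to it modulo $\m$, and so has rank $2^r$. We do not determine the least $m$ for which the rank $\rho(r,\ell)$ occurs.
\end{rmk}

Although the value of $m$ in Theorem~\ref{thm:main} depends on $r$, the rank can be far below $2^r$ already for fixed $m$.

\begin{cor}
Let $k$ be infinite and $\varepsilon>0$. There is an $m$ such that, for all large $r$, some $2$-homogeneous comparison map $K(m)\to K(0)$ in $r$ variables has rank at most $(1+\varepsilon)^r$.
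\end{cor}

\begin{proof}
Choose $n\ge2$ with $(4n-4)^{1/n}<1+\varepsilon$. By Corollary~\ref{cor:three}, for some $m$ there is a $2$-homogeneous comparison map $\gamma$ in $n$ variables of rank $4n-4$. Write $r=an+b$ with $0\le b<n$. Take the tensor product over $k$ of $a$ copies of $\gamma$ and of the map $\iota$ in $b$ variables. All factors preserve the parity of the word length, so this is a chain map. It is a $2$-homogeneous comparison map of rank $(4n-4)^a2^b$.
\end{proof}

\section{Free complexes and torus actions}\label{sec:app}

In this section, we combine the results of Section~\ref{sec:lower} with the factorization~\eqref{eq:factor}. For free resolutions, the bounds in the first corollary follow from the syzygy theorem~\cite{EG}. Here the complex may have any length.

\begin{cor}
Let $F$ be a bounded complex of finitely generated free $R$-modules with $F_i=0$ for $i<0$. Assume that $H_0(F)\ne0$ and that all homology modules of $F$ are supported in $\{\m\}$. Then
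\[
\rk F_1\ge r,\qquad \rk F_q\ge2(r-q)+1\quad\text{for }2\le q\le r.
\]
\end{cor}

\begin{proof}
Choose a surjection $H_0(F)\to R/\m$ and an element $z\in F_0$ whose class maps to $1$. Since $K$ resolves $R/\m$, the surjection lifts to a map of complexes $\beta:F\to K$. Regard $F$ as an $\ell$-periodic differential module, with $\ell$ greater than both $r$ and the length of $F$. Lemma~\ref{lem:extend} gives a map of complexes $\alpha:K(m)\to F$ with $\alpha(1)=z$. Then $\gamma=\beta\alpha$ is a comparison map preserving the word length. The differential maps $\gamma(K_q(m))$ onto $\gamma(B_{q-1}(m))$ and kills $\gamma(B_q(m))$. Thus
\[
\rk F_q\ge\rk\gamma(B_{q-1}(m))+\rk\gamma(B_q(m)).
\]
Since $\gamma(B_0(m))$ has rank $1$, the assertion follows from Corollary~\ref{cor:diag}.
\end{proof}

For torus actions, the estimate $2(r+\lfloor r/3\rfloor)$ of~\cite{Am} is replaced by the following one, which is larger for all $r\ge4$.

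\begin{cor}\label{cor:torus}
Let $T=(S^1)^r$ with $r\ge2$, and let $X$ be a nonempty finite $T$-CW complex with finite isotropy groups. Then $\dim H^*(X;\QQ)\ge4r-4$.
\end{cor}

\begin{proof}
Passing to a component, we assume that $X$ is connected. Let $k=\QQ$ and $\deg t_i=2$, so that $R=H^*(BT;\QQ)$. The minimal Hirsch-Brown model is the free graded $R$-module $M=H^*(X;\QQ)\otimes R$ with an $R$-linear differential of degree $1$ such that $dM\subseteq\m M$ and $H(M)\cong H^*_T(X;\QQ)$; see \cite{AP93} or \cite[Section~5]{Pup}. As the isotropy groups are finite, $H(M)$ is finite dimensional. The element $1\in M$ is a cycle, because $\m M$ is zero in degree $1$. By Lemma~\ref{lem:extend} with $\ell=2$, there is a parity-preserving chain map $\alpha:K(m)\to M$ with $\alpha(1)=1$.

We define a degree-preserving chain map $\beta:M\to K$ on a homogeneous basis of $H^*(X;\QQ)$ by induction on the degree, starting with $\beta(1)=1$. If $x$ is a basis element of positive degree, then $dx$ involves only basis elements of smaller degree. So $\beta(dx)$ is already defined, and it is a cycle of positive degree in $K$. Since $H(K)$ is concentrated in degree $0$, we can choose $\beta(x)$ of the same degree as $x$ with $d\beta(x)=\beta(dx)$.

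Now $\beta\alpha$ is a $2$-periodic comparison map which factors through $M$. By Theorem~\ref{thm:lower}, we get $\dim H^*(X;\QQ)=\rk M\ge\rho(r,2)=4r-4$.
\end{proof}

\begin{rmk}
By Corollary~\ref{cor:three}(ii), no estimate valid for all degree-preserving comparison maps can improve Corollary~\ref{cor:torus}. The loss in passing from $M$ to the comparison map can be exponential. Indeed, over an infinite field of characteristic $2$, a differential module with a finite free flag and nonzero homology of finite length has rank at least $2^r$ by~\cite{Van}, whereas Corollary~\ref{cor:three}(i) gives comparison maps of rank $2r$.
\end{rmk}

\end{document}
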